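\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\cov}{\mathfrak{cov}}
\newcommand{\pr}{\mathfrak{par}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pcf}{\operatorname{pcf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\w}{\omega}
\newcommand{\sub}{\subseteq}
\newcommand{\rest}{\!\restriction\!}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\HH}{\mathfrak H}
\newcommand{\PP}{\mathcal P}
\newcommand{\I}{\mathcal I}
\newcommand{\cof}[2]{\cf\big([#1]^{#2},\sub\big)}
\newcommand{\swh}{\mathsf{SWH}}
\newcommand{\ap}{\mathsf A}

\begin{document}

\title{Polish partitions and the pcf conjecture}
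\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\cov(X)$ for the number of Polish subspaces needed to cover a completely metrizable space $X$, and $\pr(X)$ for the number needed to partition it. Brian obtained $\cov(X)<\pr(X)$ from a huge cardinal, and derived equality from Shelah's Strong Hypothesis and a weak square principle.

We prove that any counterexample to the pcf conjecture yields $\cov(X)<\pr(X)$ in a forcing extension. By a theorem of Gitik, the strict inequality is therefore consistent relative to two strong cardinals, even with $\square_\mu$ at every singular $\mu$. We also prove that equality follows from Shelah's Weak Hypothesis and a weak form of approachability.
\end{abstract}

\maketitle

\section{Introduction}

For a completely metrizable space $X$, Brian \cite{Brian} introduced the cardinals
\begin{align*}
\cov(X)&=\min\{|\mathcal C| : \mathcal C\text{ is a cover of $X$ by Polish subspaces}\},\\
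\pr(X)&=\min\{|\PP| : \PP\text{ is a partition of $X$ into Polish subspaces}\}.
\end{align*}
Our subject is the question of what it takes to separate them.

Brian showed that $\cov(\w_\w^\w)<\pr(\w_\w^\w)$ after enough Cohen reals are added to a model of $\mathsf{GCH}$ and $(\aleph_{\w+1},\aleph_\w)\twoheadrightarrow(\aleph_1,\aleph_0)$. His assumption was a huge cardinal. Hayut's work on this Chang conjecture \cite{Hayut} reduces it to an $(+\w+1)$-subcompact cardinal. Any argument along these lines must make $\square_{\aleph_\w}$ fail, and so needs at least a Woodin cardinal.

In the other direction, Brian proved that $\cov(X)=\pr(X)$ for all $X$ if a weak square principle holds at the singular cardinals of countable cofinality and every $\cof{\kappa}{\aleph_0}$ takes its least possible value. The second assumption, called $\mathsf{SCH}^+$ in \cite{Brian}, is a form of Shelah's Strong Hypothesis.

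We show that the problem is governed by two weaker hypotheses of Shelah \cite[\S6]{Advances}. The \emph{pcf conjecture} says that $|\pcf(\fa)|\leq|\fa|$ for each set $\fa$ of regular cardinals with $|\fa|<\min\fa$. The \emph{Weak Hypothesis}, $\swh$, says that for each $\lambda$ only countably many singular $\mu<\lambda$ have $\pp(\mu)\geq\lambda$. We write $\swh^+$ for the same statement with $\cof{\mu}{<\mu}$ in place of $\pp(\mu)$. Our main results are the following.
\begin{itemize}
\item[$\circ$] If the pcf conjecture fails, then $\cov(\kappa^\w)<\pr(\kappa^\w)$ for some $\kappa$ in some forcing extension. With a theorem of Gitik, this makes the strict inequality consistent relative to two strong cardinals, and consistent with $\square_\mu$ for all singular $\mu$.

\smallskip

\item[$\circ$] Assume either $\swh$ and global square, or $\swh^+$ and $\square^*_\mu$ for all singular $\mu$. Then $\cov(X)=\pr(X)$ for every completely metrizable $X$, and the common value is given by an explicit formula. Both statements, as well as Brian's equality theorem, follow from Theorem~\ref{thm:skinny}.

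\smallskip

\item[$\circ$] The consistency strength of ``$\cov(X)<\pr(X)$ for some $X$'' is at most that of the failure of the pcf conjecture, and at least that of the failure of $\swh^+$.
\end{itemize}
Section 2 contains the formula and some preliminaries. The first result is proved in Section 3, and the other two in Section 4.

We do not obtain an exact equiconsistency. Also, Gitik's model for the failure of the pcf conjecture is quoted from a preprint \cite{Gitik}. Of the results proved here, only Corollary~\ref{cor:strong} depends on it.

\section{$\cov$ and skinny partitions}

Throughout, ordinals are discrete spaces and $wt(X)$ is the weight of $X$. We use freely that the completely metrizable subspaces of a completely metrizable space are its $G_\delta$ subsets. The following collects Theorems 2.2, 2.4 and 4.1 of \cite{Brian}.

\begin{lemma}[Brian]\label{lem:brian}
Let $X$ be completely metrizable, of uncountable weight $\kappa$.
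\begin{enumerate}
\item $\kappa\leq\cov(X)\leq\cof{\kappa}{\aleph_0}=\cov(\kappa^\w)$.
\item If $\kappa^\w$ does not embed in $X$, then $X$ is a union of at most $\kappa$ completely metrizable subspaces of weight $<\kappa$.
\end{enumerate}
\end{lemma}

These facts determine $\cov(X)$ in $\mathsf{ZFC}$.

\begin{corollary}\label{cor:formula}
If $X$ is completely metrizable and not separable, then
$$\cov(X)=wt(X)+\sup\big\{\cof{\mu}{\aleph_0} : \mu>\aleph_0\text{ and $\mu^\w$ embeds in }X\big\}.$$
\end{corollary}
\begin{proof}
A copy of $\mu^\w$ in $X$ meets each Polish subspace in a Polish subspace, so $\geq$ follows from Lemma~\ref{lem:brian}(1). We prove $\leq$ by induction on $\kappa=wt(X)$. If $\kappa^\w$ embeds in $X$, use Lemma~\ref{lem:brian}(1) again. Otherwise, apply the inductive hypothesis to the nonseparable subspaces given by Lemma~\ref{lem:brian}(2).
\end{proof}

Following \cite{Brian}, call a partition of $X$ \emph{skinny} if each separable subset of $X$ meets only countably many of its pieces. As usual, $\mathrm{cov}(\mathcal M)$ is the covering number of the meager ideal.

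\begin{lemma}\label{lem:skinny}
Let $\PP$ be a partition of a nonseparable completely metrizable space $X$ into Polish spaces. If $\PP$ is skinny, then $|\PP|=\cov(X)=\pr(X)$. If not, then $|\PP|\geq\mathrm{cov}(\mathcal M)$.
\end{lemma}
\begin{proof}
In the first case, counting the pieces that meet each member of a smallest cover gives $|\PP|\leq\aleph_0\cdot\cov(X)=\cov(X)$. The second case is \cite[Lemma 3.1]{Brian}. It rests on the theorem of Fremlin and Shelah \cite{FS} that an uncountable partition of a Polish space into $G_\delta$ sets has at least $\mathrm{cov}(\mathcal M)$ pieces.
\end{proof}

\section{A model for $\cov<\pr$ from uncountable pcf}

Let $\fa$ be a set of regular cardinals. An ultrafilter $D$ on $\fa$ gives a linear order $\prod\fa/D$, and $\pcf(\fa)$ is the set of cofinalities of these orders. A \emph{scale modulo $D$} is a $<_D$-increasing cofinal sequence in $\prod\fa$ of regular length.

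\begin{theorem}\label{thm:pcf}
Let $\fa$ be a countable set of regular cardinals with $\pcf(\fa)$ uncountable, and let $\kappa=\sup\fa$. For every partition $\PP$ of $\kappa^\w$ into separable sets, some compact subset of $\kappa^\w$ meets uncountably many pieces of $\PP$. In particular, $\pr(\kappa^\w)\geq\mathrm{cov}(\mathcal M)$.
\end{theorem}
\begin{proof}
Discarding at most two members of $\fa$, we may assume $\min\fa>\aleph_1$. Identify $\kappa^\w$ with $\kappa^\fa$, so that it includes $\prod\fa$. For $g\in\prod\fa$, consider the compact set
$$K(g)=\textstyle\prod_{\theta\in\fa}\{0,g(\theta)\}.$$
Aiming for a contradiction, suppose that each $K(g)$ meets only countably many pieces.

Choose ultrafilters $D_i$ on $\fa$, for $i<\w_1$, such that the cardinals $\lambda_i=\cf(\prod\fa/D_i)$ are strictly increasing. Each $\lambda_i$ is regular and greater than $\aleph_1$. Let $\langle f^i_\xi:\xi<\lambda_i\rangle$ be a scale modulo $D_i$. Whenever $\delta<\lambda_i$ and $\{f^i_\xi:\xi<\delta\}$ has a least upper bound in $\prod\fa/D_i$, fix a function $h^i_\delta\in\prod\fa$ representing it. Put
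$$\PP_i=\{P\in\PP : P\cap K(h^i_\delta)\neq\emptyset\text{ for some such }\delta\}.$$
By our assumption, $|\PP_i|\leq\lambda_i$.

A separable subset of $\kappa^\fa$ takes only countably many values in each coordinate. So for each $P\in\PP$, the set $P\cap\prod\fa$ is pointwise bounded in $\prod\fa$. Since $\bigcup_{j<i}\PP_j$ has fewer than $\lambda_i$ members, there is $u_i\in\prod\fa$ such that
\begin{equation}\label{eq:bound}
y<_{D_i}u_i\quad\text{whenever }j<i,\ P\in\PP_j\text{ and }y\in P\cap\textstyle\prod\fa.
\end{equation}

Any $\aleph_1$ members of $\prod\fa$ have a pointwise upper bound in $\prod\fa$. We can therefore construct a pointwise increasing sequence $\langle g_\eta:\eta<\w_1\rangle$ in $\prod\fa$, and ordinals $\xi(i,\eta)<\lambda_i$, such that for all $i,\eta<\w_1$,
$$u_i\leq g_0\qquad\text{and}\qquad g_\eta<_{D_i}f^i_{\xi(i,\eta)}\leq g_{\eta+1}.$$
Let $g\in\prod\fa$ be the pointwise supremum of the $g_\eta$. For each $i$ the ordinals $\xi(i,\eta)$ increase strictly with $\eta$. Let $\delta_i<\lambda_i$ be their supremum.

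We claim that $g$ is the least upper bound of $\{f^i_\xi:\xi<\delta_i\}$ modulo $D_i$. It is clearly an upper bound. Suppose $f<_{D_i}g$. Because $\fa$ is countable, there is a single $\eta$ such that $f(\theta)<g_\eta(\theta)$ whenever $f(\theta)<g(\theta)$. Then $f<_{D_i}f^i_{\xi(i,\eta)}$, so $f$ is not an upper bound. This proves the claim. Thus $h^i_{\delta_i}$ is defined, and it agrees with $g$ on a set $b_i\in D_i$.

Let $x_i$ equal $g$ on $b_i$ and $0$ elsewhere, and let $P_i$ be the piece containing $x_i$. Since $x_i\in K(h^i_{\delta_i})$, we have $P_i\in\PP_i$. Since $u_i\leq_{D_i}x_i$, \eqref{eq:bound} shows that $P_i\notin\PP_j$ for $j<i$. So the $P_i$ are distinct. But every $x_i$ belongs to $K(g)$, a contradiction.

The last assertion now follows from Lemma~\ref{lem:skinny}.
\end{proof}

\begin{theorem}\label{thm:forcing}
Suppose $\fa$ is a counterexample to the pcf conjecture, and let $\kappa=\sup\fa$. Then in some forcing extension
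$$\cov(\kappa^\w)<\pr(\kappa^\w)=2^{\aleph_0}.$$
If $\fa$ is countable, it suffices to add $\lambda$ Cohen reals, for any regular $\lambda=\lambda^{\aleph_0}>\kappa^{\aleph_0}$.
\end{theorem}
\begin{proof}
A forcing with the $(\min\fa)$-chain condition preserves all regular cardinals $\geq\min\fa$, and each new member of $\prod\fa$ is pointwise below an old one. Hence an old scale modulo $D$ is still a scale modulo any ultrafilter extending $D$, and no member of $\pcf(\fa)$ is lost. This applies to $\mathrm{Col}(\w,|\fa|)$, which also preserves $|\fa|^+$. So we may assume that $\fa$ is countable and $\pcf(\fa)$ is uncountable.

Now add $\lambda$ Cohen reals. In the extension $\pcf(\fa)$ is still uncountable, and $\mathrm{cov}(\mathcal M)=2^{\aleph_0}=|\kappa^\w|=\lambda$. Thus $\pr(\kappa^\w)=\lambda$ by Theorem~\ref{thm:pcf}. The countable subsets of $\kappa$ from the ground model remain cofinal, so $\cov(\kappa^\w)\leq(\kappa^{\aleph_0})^V<\lambda$ by Lemma~\ref{lem:brian}.
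\end{proof}

The pcf conjecture was shown to be unprovable by Gitik \cite{Gitik}; see also \cite[\S2.2]{Matet}.

\begin{theorem}[Gitik]\label{thm:gitik}
Assume $\mathsf{GCH}$, and suppose there is an increasing $\w_1$-sequence of cardinals, each strong up to a $2$-Mahlo cardinal below the next. Then in some forcing extension there is a countable set $\fa$ of regular cardinals with $|\pcf(\fa)|=\aleph_1$.
\end{theorem}

This hypothesis is consistent relative to two strong cardinals: in their canonical inner model, it holds below the smaller one by reflection. We also need the following consequence of \cite{JS} and \cite{SZ}.

\begin{lemma}[Jensen--Steel, Schimmerling--Zeman]\label{lem:woodin}
If $\square_\mu$ fails for some singular $\mu$, then there is an inner model with a Woodin cardinal.
\end{lemma}

\begin{corollary}\label{cor:strong}
It is consistent relative to two strong cardinals that $\cov(\kappa^\w)<\pr(\kappa^\w)$ for some $\kappa$, while $\square_\mu$ holds for every singular $\mu$.
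\end{corollary}
\begin{proof}
Let $T$ be $\mathsf{ZFC}$ together with ``$\cov(\kappa^\w)<\pr(\kappa^\w)$ for some $\kappa$''. By Theorems~\ref{thm:forcing} and~\ref{thm:gitik}, $T$ is consistent if two strong cardinals are. Suppose $T$ proved that $\square_\mu$ fails at some singular $\mu$. By Lemma~\ref{lem:woodin}, it would prove the consistency of two strong cardinals, and hence its own consistency. This contradicts G\"odel's theorem.
\end{proof}

This corollary conflicts with a statement in the literature. A family of countable sets is \emph{Kurepa} if it has only countably many traces on each countable set. Brian \cite[Theorem 4.4]{Brian2} proved that a cofinal Kurepa family in $[\kappa]^{\aleph_0}$ gives $\cov(\kappa^\w)=\pr(\kappa^\w)$. In \cite[Theorem 2.2]{Brian2}, Todorcevic's construction of such families \cite[\S7.6]{Todorcevic} is quoted with square as its only hypothesis. However, that construction uses Jensen matrices. A Jensen matrix covers every countable subset of $\mu^+$ by one of $\mu^+$ sets of size $<\mu$, and so presupposes $\pp(\mu)=\mu^+$. Corollary~\ref{cor:strong} shows that some arithmetical hypothesis is indispensable.

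\section{The Weak Hypothesis and square imply $\cov=\pr$}

Let $\mu$ be singular of countable cofinality. Recall that $\pp(\mu)$ is the supremum of the cardinals $\cf(\prod\fa/D)$, where $\fa\sub\mu$ is a countable set of regular cardinals and $D$ is an ultrafilter on $\fa$ containing no bounded subset of $\mu$.

Call $\alpha$ \emph{overlapped} if it is a singular cardinal of cofinality $\w_1$ and unboundedly many $\mu<\alpha$ of countable cofinality have $\pp(\mu)\geq\alpha$. There are no overlapped cardinals below $\aleph_{\w_1}$, and $\swh$ implies that there are none at all. This is our only use of $\swh$.

In place of square we use the following principle, for regular $\nu\geq\aleph_2$.
\begin{itemize}
\item[$\ap_\nu$:] There are countable sets $a_\xi\sub\nu$, for $\xi<\nu$, and a club $E\sub\nu$ with this property: every $\alpha\in E$ of cofinality $\w_1$ has a cofinal subset $C$ such that each countable subset of $C$ is included in some $a_\xi$ with $\xi<\alpha$.
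\end{itemize}
It is a weakening of the statement that $\{\alpha<\nu:\cf(\alpha)=\w_1\}$ lies in Shelah's approachability ideal $I[\nu]$. Sufficient conditions for it are given in Lemmas~\ref{lem:easy} and~\ref{lem:inaccessible}.

Fix a regular $\Theta$ much larger than the objects under discussion. Let $\HH=(H_\Theta,\in,\lhd)$, where $\lhd$ is a well-ordering, and let $\Sk(S)\prec\HH$ consist of the sets definable in $\HH$ with parameters from $S$. For an ordinal $\gamma>0$, let $c_\gamma:\cf(\gamma)\to\gamma$ be the $\lhd$-least increasing continuous cofinal map. Here successor ordinals have cofinality $1$.

For $N\prec\HH$, put $\ch_N(\theta)=\sup(N\cap\theta)$. Given a regular uncountable $\sigma$, call $N$ \emph{$\sigma$-presentable} if it is the union of a continuous chain $\langle N_\eta:\eta<\sigma\rangle$ of elementary submodels of size $<\sigma$, with $\sigma\in N_0$ and $\langle N_\zeta:\zeta\leq\eta\rangle\in N_{\eta+1}$ for all $\eta$. We need two standard facts; see \cite[\S\S4--5]{AM}.

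\begin{lemma}[Shelah]\label{lem:shelah}
Let $\fa$ be a nonempty set of regular cardinals, and let $\sigma$ be regular and uncountable with $|\fa|<\sigma<\min\fa$.
\begin{enumerate}
\item $\pcf(\fa)$ has a maximum. There are sets $B_\theta\sub\fa$ with $\max\pcf(B_\theta)=\theta$, for $\theta\in\pcf(\fa)$, such that each $\fb\sub\fa$ is covered by finitely many $B_\theta$ with $\theta\in\pcf(\fb)$.
\item There is a set $F\sub\prod\fa$ of size at most $\max\pcf(\fa)$, definable in $\HH$ from $\fa$ and $\sigma$, such that $\ch_N\rest\fa\in F$ whenever $N$ is $\sigma$-presentable and $\fa\in N$.
\end{enumerate}
\end{lemma}

In (2), $F$ consists of the pointwise maxima of finitely many functions from the $\lhd$-least array of minimally obedient universal sequences. Note that $F\sub M$ whenever $\fa,\sigma\in M\prec\HH$ and $\max\pcf(\fa)\sub M$.

\begin{lemma}\label{lem:decompose}
Suppose no cardinal $\leq\alpha$ is overlapped. Then every set of at most $\aleph_1$ regular cardinals below $\alpha$ is a countable union of sets $\fb$ such that $\pcf(\fa)\sub\alpha$ for all countable $\fa\sub\fb$.
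\end{lemma}
\begin{proof}
We use induction on the ordinal $\alpha$. The step is immediate unless $\cf(\alpha)=\w_1$ and the given set is unbounded in $\alpha$. In that case $\alpha$ is a singular cardinal. Choose $\rho<\alpha$ such that $\pp(\mu)<\alpha$ for all $\mu\in(\rho,\alpha)$ of countable cofinality. The inductive hypothesis handles the part of our set below $\rho$. Let $\fb$ be the rest.

Suppose $\fa\sub\fb$ is countable and $D$ is a nonprincipal ultrafilter on $\fa$. The least $\mu$ with $\fa\cap\mu\in D$ is a singular cardinal of countable cofinality in $(\rho,\alpha)$. Hence $\cf(\prod\fa/D)\leq\pp(\mu)<\alpha$.
\end{proof}

Given $M\prec\HH$, call a set \emph{$M$-covered} if each of its countable subsets is included in a countable member of $M$. Subsets and finite unions of $M$-covered sets are $M$-covered. Let $\I_M$ be the collection of countable unions of $M$-covered sets. Then
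\begin{equation}\label{eq:hull}
S\in\I_M\quad\text{implies}\quad\Sk(S)\in\I_M.
\end{equation}
To see this, write $S$ as an increasing union of $M$-covered sets $S_n$. For each formula and each $n$, the elements defined by that formula from parameters in $S_n$ form an $M$-covered set.

The proof of the next lemma adapts the iteration of Skolem hulls in Shelah's ``cov versus pp'' theorem \cite[II.5.4]{Shelah}. See \cite{Eisworth2} for a recent treatment of that theorem.

\begin{lemma}\label{lem:key}
Suppose that no cardinal $\leq\lambda$ is overlapped, and that $\ap_\nu$ holds for every regular $\nu\in[\aleph_2,\lambda]$. Let $\alpha\leq\lambda$ have cofinality $\w_1$, and let $M\prec\HH$ with $\alpha\cup\{\lambda\}\sub M$. Then every $S\sub\alpha$ of size at most $\aleph_1$ belongs to $\I_M$.
\end{lemma}
\begin{proof}
First we find an $M$-covered cofinal set $C\sub\alpha$. If $\alpha\in M$, take the range of $c_\alpha$. Otherwise let $\nu\leq\lambda$ be the least ordinal of $M$ above $\alpha$, so that $M\cap\nu=\alpha$. If $\cf(\nu)<\nu$, then $\cf(\nu)\sub M$ and $M\cap\nu$ is cofinal in $\nu$, which is absurd. So $\nu$ is regular, and $\nu\geq\aleph_2$. Take witnesses $\langle a_\xi:\xi<\nu\rangle$ and $E$ for $\ap_\nu$ in $M$. Then $\alpha\in E$ and $a_\xi\in M$ for all $\xi<\alpha$, so $\ap_\nu$ provides $C$. We may assume $|C|=\aleph_1$.

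\begin{claim}
Let $\fb\in\I_M$ be a set of at most $\aleph_1$ regular cardinals in the interval $(\aleph_1,\alpha)$, and let $f\in\prod\fb$. There is $g\in\prod\fb$ with $g\geq f$ whose range is in $\I_M$.
\end{claim}

\noindent\emph{Proof of claim.}
We may split $\fb$ into countably many parts and treat them separately. So by Lemma~\ref{lem:decompose}, assume that $\fb$ is nonempty and $M$-covered, and that its countable subsets have $\pcf$ included in $\alpha$. Write $\fb$ as an increasing union of nonempty countable sets $\fb_j$, for $j<\w_1$.

Each $\fb_j$ is included in a countable set $\fb'_j\in M$ of regular cardinals in $(\aleph_1,\lambda]$. Take a sequence of sets $B_\theta$ for $\fb'_j$, as in Lemma~\ref{lem:shelah}(1), that belongs to $M$. Finitely many $B_\theta$ with $\theta<\alpha$ cover $\fb_j$. Their union $\fa_j$ belongs to $M$, and $\max\pcf(\fa_j)<\alpha$.

Choose an $\aleph_1$-presentable $N$ containing every $\fa_j$ and every value of $f$, and let $g=\ch_N\rest\fb$. By Lemma~\ref{lem:shelah}(2), $\ch_N\rest\fa_j\in M$. Its range is a countable member of $M$ that includes $g[\fb_j]$. So the range of $g$ is $M$-covered, and the claim is proved.

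\smallskip

We now define models $Q_0\sub Q_1\sub\cdots$ in $\I_M$, each of size $\aleph_1$. Let $Q_0=\Sk(\w_1\cup C)$. Given $Q_k$, apply the claim to the set of regular cardinals in $Q_k\cap(\aleph_1,\alpha)$ and the function $f(\theta)=\sup(\Sk(Q_k\cup S)\cap\theta)$. If $g_k$ is the result, let $Q_{k+1}=\Sk(Q_k\cup\operatorname{ran}g_k)$. By \eqref{eq:hull}, all these models belong to $\I_M$, and so does their union $Q$.

It remains to show that $S\sub Q$. Suppose $z\in S\setminus Q$. Since $C\sub Q$, there is a least $\gamma\in Q\cap\alpha$ above $z$. Say $\gamma\in Q_k$, and let $\theta=\cf(\gamma)$. The least $\xi<\theta$ with $c_\gamma(\xi)\geq z$ belongs to $\Sk(Q_k\cup S)$. Put $\xi'=\xi$ if $\theta\leq\aleph_1$, and $\xi'=g_k(\theta)$ otherwise. In both cases $\xi'\in Q$ and $\xi\leq\xi'<\theta$. Thus $c_\gamma(\xi')\in Q\cap[z,\gamma)$, a contradiction.
\end{proof}

We can now construct skinny partitions. The induction in the proof is a version of Davies' tree of elementary submodels \cite{Davies}.

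\begin{theorem}\label{thm:skinny}
Let $X$ be a nonseparable completely metrizable space, and let $\lambda=\cov(X)$. Suppose that no cardinal $\leq\lambda$ is overlapped, and that $\ap_\nu$ holds for every regular $\nu\in[\aleph_2,\lambda]$. Then $X$ has a skinny partition into Polish spaces, and so $\cov(X)=\pr(X)$.
\end{theorem}
\begin{proof}
Let $p$ range over the finite subsets of $H_\Theta$ that contain $X$, its topology, and $\lambda$. For $\alpha\leq\lambda$, let
$$X(\alpha,p)=\textstyle\bigcup\{Z\in\Sk(\alpha\cup p) : Z\text{ is a closed separable subset of }X\}.$$
These sets increase continuously with $\alpha$, and $X(\beta+1,p)=X(\beta,p\cup\{\beta\})$. The model $\Sk(p)$ contains a $\lambda$-sequence of closed separable sets covering $X$, so $X(\lambda,p)=X$.

\begin{claim}
For each $p$, a separable set $Y\sub X$ meets $X(\beta+1,p)\setminus X(\beta,p)$ for only countably many $\beta<\lambda$.
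\end{claim}

\noindent\emph{Proof of claim.}
Otherwise there are increasing ordinals $\beta_i$ and points $y_i\in Y\setminus X(\beta_i,p)$, for $i<\w_1$, such that $y_i$ lies in a closed separable set $Z_i\in\Sk((\beta_i+1)\cup p)$. Let $\alpha=\sup_i\beta_i$ and $M=\Sk(\alpha\cup p)$. All the $Z_i$ belong to $\Sk(S\cup p)$ for some $S\sub\alpha$ of size $\aleph_1$. By Lemma~\ref{lem:key} and \eqref{eq:hull}, there is an uncountable $J\sub\w_1$ such that $\{Z_i:i\in J\}$ is $M$-covered.

As $Y$ is separable and metrizable, there is a countable $J_0\sub J$ with $\{y_i:i\in J_0\}$ dense in $\{y_i:i\in J\}$. Take a countable $\mathcal Z\in M$ containing $Z_i$ for every $i\in J_0$. We may assume that all members of $\mathcal Z$ are separable subsets of $X$. The closure $Z$ of $\bigcup\mathcal Z$ is then separable, belongs to $M$, and contains $y_i$ for every $i\in J$. But $Z\in\Sk(\beta_i\cup p)$ for all large $i$, which contradicts the choice of $y_i$ for large $i\in J$. This proves the claim.

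\smallskip

By induction on $\alpha\leq\lambda$, for all $p$ simultaneously, we find a partition $\PP(\alpha,p)$ of $X(\alpha,p)$ into Polish spaces such that
\begin{itemize}
\item[$(a)$] each separable subset of $X$ meets only countably many pieces, and
\item[$(b)$] the closure in $X$ of each piece is included in $X(\alpha,p)$.
\end{itemize}
Empty pieces are discarded throughout. The set $X(0,p)$ is a union of closed separable sets $Z_n$, for $n<\w$. Let $\PP(0,p)$ consist of the sets $Z_n\setminus\bigcup_{m<n}Z_m$. For $\alpha>0$, let
$$\PP(\alpha,p)=\PP(0,p)\cup\big\{P\setminus X(\beta,p) : \beta<\alpha\text{ and }P\in\PP(\beta,p\cup\{\beta\})\big\}.$$
This is a partition of $X(\alpha,p)$. It satisfies $(b)$ by the inductive hypothesis, and $(a)$ by the inductive hypothesis and the claim.

To see that a piece $P\setminus X(\beta,p)$ is Polish, apply $(a)$ and $(b)$ to $\PP(\beta,p)$. They show that $P\cap X(\beta,p)$ is the union of the sets $P\cap\overline R$, where $R$ ranges over the countably many members of $\PP(\beta,p)$ that meet $P$. So $P\setminus X(\beta,p)$ is a $G_\delta$ subset of the Polish space $P$.

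Any $\PP(\lambda,p)$ is the required partition of $X$.
\end{proof}

Next we verify $\ap_\nu$. Recall that \emph{global square} assigns to each singular limit ordinal $\alpha$ a club $C_\alpha\sub\alpha$ of order type $<\alpha$, in such a way that every limit point $\beta$ of $C_\alpha$ is singular and has $C_\beta=C_\alpha\cap\beta$.

\begin{lemma}\label{lem:easy}
Let $\nu\geq\aleph_2$ be regular. Each of the following implies $\ap_\nu$.
\begin{enumerate}
\item $\cof{\beta}{\aleph_0}<\nu$ for all infinite $\beta<\nu$.
\item $\nu=\mu^+$, where either $\mu$ is regular or $\square^*_\mu$ holds.
\item There is a set $q$ with this property: whenever $\nu,q\in M\prec\HH$ and $\alpha=M\cap\nu$ is an ordinal of cofinality $\w_1$, some cofinal $Y\sub\alpha$ of order type $<\alpha$ has all its proper initial segments in $M$.
\item Global square holds.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), list the members of a smallest cofinal subset of $[\beta]^{\aleph_0}$ for every infinite $\beta<\nu$, and take $C=\alpha$. This covers $\nu=\aleph_2$. In the other cases of (2), the ordinals of cofinality $\w_1$ form a set in $I[\nu]$, by well-known results of Shelah; see \cite[\S3]{Eisworth}.

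For (3), let $M$ and $Y$ be as stated. The order type $\tau$ of $Y$ belongs to $M$ and has cofinality $\w_1$. Let $C$ be the image of $\operatorname{ran}c_\tau$ under the increasing enumeration of $Y$. Then $C$ is cofinal in $\alpha$, and its proper initial segments are countable members of $M$. Now let $\langle a_\xi:\xi<\nu\rangle$ list the countable subsets of $\nu$ in $\Sk(\nu\cup\{\nu,q\})$. For club many $\alpha$, the model $M=\Sk(\alpha\cup\{\nu,q\})$ meets $\nu$ in $\alpha$, and the countable subsets of $\nu$ in $M$ are listed before $\alpha$. This gives $\ap_\nu$.

Finally, (4) implies (3): let $q$ be the square sequence below $\nu$, and let $Y=C_\alpha$.
\end{proof}

The hypotheses of Brian's theorem \cite[Theorem 4.8]{Brian} imply those of Theorem~\ref{thm:skinny}. Indeed, $\mathsf{SCH}^+$ rules out overlapped cardinals, and it gives (1) unless $\nu=\mu^+$ with $\cf(\mu)=\w$. For such $\nu$ his hypotheses provide a Jensen matrix $\langle M_{\alpha,n}\rangle$. Then $\ap_\nu$ is witnessed by the traces on $\nu$ of the countable members of these models, with $C=M_{\alpha,n}\cap\alpha$ for large $n$.

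Square principles at singular cardinals say nothing about $\ap_\nu$ for weakly inaccessible $\nu$. In that case we derive it from $\swh^+$, using a variant of Shelah's strong covering arguments; compare \cite[\S2]{Advances} and \cite{Strong}.

\begin{lemma}\label{lem:inaccessible}
$\swh^+$ implies $\ap_\nu$ for every weakly inaccessible $\nu$.
\end{lemma}
\begin{proof}
Choose a regular $\rho\in[\aleph_2,\nu)$ above all the singular $\mu<\nu$ with $\cof{\mu}{<\mu}\geq\nu$. By induction on cardinals $\beta\in[\rho,\nu)$,
\begin{equation}\label{eq:closed}
\cof{\beta}{\rho}<\nu.
\end{equation}
Indeed, if $\beta>\rho$, then $\beta$ has a family of fewer than $\nu$ subsets of size $<\beta$ such that each member of $[\beta]^\rho$ is included in one of them. For regular $\beta$ take the initial segments, and for singular $\beta$ use the choice of $\rho$.

We verify Lemma~\ref{lem:easy}(3) with $q=\rho$. Let $M$ and $\alpha$ be as there, and put $\sigma=\rho^+<\alpha$. Let $N$ be $\sigma$-presentable, by a chain $\langle N_\eta:\eta<\sigma\rangle$ with $\rho\cup\{\rho,\alpha\}\sub N_0$. If $\theta\in N$ is regular and $\theta>\sigma$, the map $\zeta\mapsto\ch_{N_\zeta}(\theta)$ is continuous, eventually strictly increasing, and cofinal in $\ch_N(\theta)$. So it agrees with $c_{\ch_N(\theta)}$ on a club. A diagonal intersection gives a club $E\sub\sigma$ such that every $\zeta\in E$ satisfies $N_\zeta\cap\sigma=\zeta$ and
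\begin{equation}\label{eq:read}
\ch_{N_\zeta}(\theta)=c_{\ch_N(\theta)}(\zeta)\quad\text{for all regular }\theta\in N_\zeta\text{ above }\sigma.
\end{equation}

Since $\sigma\geq\aleph_3$, Shelah's club guessing theorem \cite[\S2]{AM} provides a $\sigma$-sequence of subsets of $\sigma$, each of order type $\w_1$, such that every club of $\sigma$ includes one of them. The terms of the $\lhd$-least such sequence all lie in $M\cap N$. Fix a term $e\sub E$, and let $\eta=\sup e$.

The set $Y=N_\eta\cap\alpha$ has order type $<\sigma$, and its subset $N_0\cap\alpha$ is cofinal in $\alpha$. So it suffices to show that $N_\eta\cap\beta\in M$ for each $\beta\in N_0\cap[\sigma,\alpha)$. Let $\langle W_\xi:\xi<\tau\rangle$ be the $\lhd$-least enumeration of a cofinal subset of $[\beta]^\rho$ with $\tau$ as small as possible. It belongs to $M\cap N_0$, and $\tau<\alpha$ by \eqref{eq:closed}.

For $\zeta\in e$ and $k<\w$, define $S^\zeta_k$ as follows. Let $S_0^\zeta=\{\tau\}$. Let $S^\zeta_{k+1}$ consist of all $c_\gamma(\xi)$ such that, for some $\zeta'\in e\cap\zeta$, we have $0<\gamma\in S^{\zeta'}_k$ and either
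\begin{itemize}
\item[$\circ$] $\cf(\gamma)\leq\sigma$ and $\xi<\min\{\cf(\gamma),\zeta'\}$, or
\item[$\circ$] $\cf(\gamma)>\sigma$ and $\xi=\ch_{N_{\zeta'}}(\cf(\gamma))$.
\end{itemize}
These sets increase with $\zeta$, and $S^\zeta_k\sub N_\zeta\cap(\tau+1)$. Put $S_k=\bigcup_{\zeta\in e}S^\zeta_k$.

Each sequence $\langle S^\zeta_k:\zeta\in e\rangle$ belongs to $N$, being definable from $e$, $\sigma$, $\tau$ and $\langle N_\zeta:\zeta\leq\eta\rangle$. We show by induction on $k$ that it also belongs to $M$. If this holds for $k$, then
$$\fa=\{\cf(\gamma):\gamma\in S_k\text{ and }\cf(\gamma)>\sigma\}$$
is in $M\cap N$ and has size at most $\rho$. If $\fa$ is nonempty, then $\max\pcf(\fa)\leq\cof{\tau}{\rho}<\alpha$. So $\ch_N\rest\fa\in M$ by Lemma~\ref{lem:shelah}(2). By \eqref{eq:read}, the sequence for $k+1$ is definable from this function, $\sigma$, and the sequence for $k$.

Next, $N_\eta\cap\tau\sub\bigcup_kS_k$. Otherwise let $z$ be a missing ordinal, and let $\gamma$ be the least member of $\bigcup_kS_k$ above $z$. Choose $k$ and $\zeta'\in e$ with $\gamma\in S_k^{\zeta'}$ and $z\in N_{\zeta'}$. The least $\xi$ with $c_\gamma(\xi)\geq z$ lies in $N_{\zeta'}\cap\cf(\gamma)$. Whichever clause of the definition applies, $S_{k+1}$ meets $[z,\gamma)$, a contradiction.

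Finally, for each $\zeta\in e$ choose $\xi_\zeta\in N_{\zeta+1}\cap\tau$ with $N_\zeta\cap\beta\sub W_{\xi_\zeta}$. Some $S_k$ contains $\xi_\zeta$ for cofinally many $\zeta\in e$. Since $W_\xi\sub N_\eta$ for every $\xi\in N_\eta\cap\tau$, it follows that
$$N_\eta\cap\beta=\textstyle\bigcup\{W_\xi:\xi\in S_k\cap\tau\},$$
and this set belongs to $M$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume either
\begin{enumerate}
\item $\swh$ and global square, or
\item $\swh^+$ and $\square^*_\mu$ for every singular $\mu$.
\end{enumerate}
Then for every nonseparable completely metrizable space $X$,
$$\cov(X)=\pr(X)=wt(X)+\sup\big\{\cof{\mu}{\aleph_0} : \mu>\aleph_0,\ \mu^\w\text{ embeds in }X\big\}.$$
\end{theorem}
\begin{proof}
Since $\pp(\mu)\leq\cof{\mu}{<\mu}$, either assumption rules out overlapped cardinals. Either gives $\ap_\nu$ for all regular $\nu\geq\aleph_2$, by Lemmas~\ref{lem:easy} and~\ref{lem:inaccessible}. Now apply Theorem~\ref{thm:skinny} and Corollary~\ref{cor:formula}.
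\end{proof}

Neither half of (2) can be omitted. Brian's model satisfies $\swh^+$, being a ccc extension of a model of $\mathsf{GCH}$. The model of Corollary~\ref{cor:strong} satisfies the other half.

For the space $\w_\w^\w$, Theorems~\ref{thm:pcf} and~\ref{thm:skinny} meet exactly.

\begin{corollary}\label{cor:alephomega}
Assume $\square^*_\mu$ for all singular $\mu<\aleph_{\w_1}$. Then $\w_\w^\w$ has a skinny partition into Polish spaces if and only if $\cof{\w_\w}{\aleph_0}<\aleph_{\w_1}$. If also $\mathrm{cov}(\mathcal M)\geq\aleph_{\w_4}$, then both statements are equivalent to $\cov(\w_\w^\w)=\pr(\w_\w^\w)$.
\end{corollary}
\begin{proof}
By Shelah's theorems (see \cite{AM}), $\pcf\{\aleph_n:0<n<\w\}$ is an interval of regular cardinals whose maximum is $\lambda=\cof{\w_\w}{\aleph_0}$, and $\lambda<\aleph_{\w_4}$. If $\lambda<\aleph_{\w_1}$, then Theorem~\ref{thm:skinny} applies by Lemma~\ref{lem:easy}(2). Otherwise the interval is uncountable and Theorem~\ref{thm:pcf} applies. The last assertion follows from Lemma~\ref{lem:skinny}.
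\end{proof}

We finish with the bounds on consistency strength.

\begin{theorem}\label{thm:strength}
If $\cov(X)<\pr(X)$ for some completely metrizable $X$, then either $\swh^+$ fails or there is an inner model with a Woodin cardinal. Moreover, the consistency of each of the following statements implies that of the next:
\begin{enumerate}
\item the pcf conjecture fails;
\item $\cov(X)<\pr(X)$ for some completely metrizable $X$;
\item $\swh^+$ fails.
\end{enumerate}
\end{theorem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:woodin}. Theorem~\ref{thm:forcing} leads from (1) to (2). Gitik \cite{Gitik2} forced the failure of $\swh$, and hence of $\swh^+$, from a hypothesis weaker than a Woodin cardinal. So both alternatives in the first assertion give the consistency of (3).
\end{proof}

It remains open whether these bounds coincide, and whether uncountable pcf is the only obstruction in the presence of square, as it is in Corollary~\ref{cor:alephomega}.

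\begin{question}
Is the existence of a completely metrizable $X$ with $\cov(X)<\pr(X)$ equiconsistent with the failure of the pcf conjecture?
\end{question}

\begin{question}
Do global square and the pcf conjecture imply that every completely metrizable space has a skinny partition into Polish spaces?
\end{question}

\end{document}
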